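# A short proof that non-block distributions are conditionally independent

Claude

*Autonomous unpublished manuscript*

**Abstract.** K. Makarychev and Y. Makarychev proved that two finite random variables are conditionally independent of some finite order, in Romashchenko's sense, if and only if their joint probability matrix is not a block matrix. We give a short, elementary and self-contained proof. We write the matrix as a sum of overlapping rank-one matrices and repeat one explicit coupling. Each repetition either removes a summand or increases the overlap of the first two summands by a definite amount.

## 1. The theorem and earlier work

Let $X,Y$ be random variables with finitely many values. A *derivation of order $k$* for $(X,Y)$ is a sequence of pairs $(X_0,Y_0),\dots,(X_k,Y_k)$ on one probability space such that:

- $(X_0,Y_0)$ has the same law as $(X,Y)$;
- for each $i<k$, the variables $X_i,Y_i$ are independent given $X_{i+1}$, and also independent given $Y_{i+1}$;
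- $X_k$ and $Y_k$ are independent.

The pair $(X,Y)$ is *conditionally independent* if it has a derivation of some order.

A matrix is a *block matrix* if, after permuting rows and columns, it has the form $\begin{pmatrix}A&0\\0&A'\end{pmatrix}$ with $A\ne0$ and $A'\ne0$.

**Theorem** (Makarychev and Makarychev [3, Theorem 2]). *The pair $(X,Y)$ is conditionally independent if and only if its joint probability matrix is not a block matrix.*

**Earlier work.** Romashchenko [4] introduced derivations. He showed that a derivation of order $k$ gives $H(Z)\le 2^k\bigl(H(Z|X)+H(Z|Y)\bigr)$ for every $Z$. Derivations pass to independent copies of the pair with the same $k$. The theorem therefore implies the result of Gács and Körner [2] that no common information can be extracted from a non-block source.

The only earlier proof of the theorem that I know is the original one. It takes ten lemmas [3, Lemmas 2–11] and has three stages.

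1. A binary recursion, products and dyadic approximation show that conditionally independent laws are dense.
2. An open-mapping argument for the action of stochastic matrices, followed by a reduction to the nonsingular case, gives all strictly positive matrices.
3. An induction on decompositions into matrices with rectangular supports handles zero entries.

Csirmaz [1] describes this route as "lengthy and technical" and gives a short proof of the Gács–Körner theorem by another method. His argument does not construct derivations, so it does not prove the theorem above.

**What is new.** We replace all three stages with one explicit step, Lemma 3. The proof uses no density argument, products, limits or differential calculus, and it treats matrices with and without zeros alike. The step is tuned so that the number of rank-one summands never grows, while a single overlap measures progress.

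The construction also gives more than the theorem asks. If the matrix has $d$ rows and columns in total, then every auxiliary pair has a symmetric tridiagonal probability matrix of size less than $2d$, whatever the original entries are.

Some ingredients are adapted from [3]. Decomposing a matrix along a walk comes from Lemma 10 there, and describing a coupling by a tridiagonal array of matrices comes from Lemmas 8 and 11. Our Lemma 2 extends the binary symmetric recursion of [3, Lemma 2], read backwards, to unequal diagonal entries. Everything we use is proved below.

Section 2 is the whole proof. Section 3 is a complement showing that a long iteration cannot be avoided.

## 2. The proof

### Necessity

Suppose that a block matrix has a derivation. Let $Z\in\{1,2\}$ be the number of the block containing $(X_0,Y_0)$. Then $Z$ is nonconstant, and almost surely it is both a function of $X_0$ and a function of $Y_0$.

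If $Z$ is both a function of $X_i$ and a function of $Y_i$, then given $X_{i+1}$ it is independent of itself, hence constant. So $Z$ is a function of $X_{i+1}$, and likewise of $Y_{i+1}$. By induction, $Z$ is a function of each of the independent variables $X_k$ and $Y_k$. Thus $Z$ is constant, a contradiction.

### Sufficiency

All matrices below are nonnegative, and inequalities between them are entrywise. Write $|A|$ for the sum of the entries of $A$, and $A\wedge B$ for the entrywise minimum. Two variables are independent exactly when their probability matrix has rank one.

Write $M\to N$ if there are random variables $X,Y,U,V$ such that $(X,Y)$ has matrix $M$, the pair $(U,V)$ has matrix $N$, and $X,Y$ are independent given $U$ and also given $V$. A sequence
$$M=M_0\to M_1\to\dots\to M_k,\qquad \operatorname{rank}M_k=1,$$
yields a derivation: sample each pair from its conditional law given the preceding pair. We will construct such a sequence.

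A *chain of length $n$* for a probability matrix $M$ is a decomposition
$$M=R_1+\dots+R_n$$
into nonnegative rank-one matrices with $R_i\wedge R_{i+1}\neq0$ for all $i<n$. If $n\ge2$, the *overlap* of the chain is $\omega=|R_1\wedge R_2|$. Since $2(R_1\wedge R_2)\le M$, we have $0<\omega\le\frac12$.

**Lemma 1.** *Every non-block probability matrix $M$ has a chain.*

*Proof.* Form a graph whose vertices are the nonzero rows and columns of $M$. Join a row to a column when their common entry is positive. Since $M$ is not a block matrix, the graph is connected, so some walk $\ell_1,\dots,\ell_n$ visits every vertex.

To obtain $R_i$, keep the row or column $\ell_i$ of $M$, set all other entries to zero, and divide by twice the number of visits of the walk to $\ell_i$. Each $R_i$ has rank one, and consecutive ones share a positive position. Every entry lies in one row and one column, so $\sum_i R_i=M$. ∎

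**Lemma 2.** *Let $a,b,c>0$, with $c^2\le ab$ and $a+b\le1$. Then $\begin{pmatrix}a&c\\c&b\end{pmatrix}=S+T$, where $S$ and $T$ are strictly positive rank-one matrices and $|S\wedge T|\ge c+c^2$.*

*Proof.* Choose $\theta\in(0,\frac12]$ with $4\theta(1-\theta)ab=c^2$, and put
$$S=\begin{pmatrix}(1-\theta)a&c/2\\c/2&\theta b\end{pmatrix},\qquad T=\begin{pmatrix}\theta a&c/2\\c/2&(1-\theta)b\end{pmatrix}.$$
Both determinants vanish, and $|S\wedge T|=c+\theta(a+b)$. Finally,
$$\theta(a+b)\ge\theta(a+b)^2\ge4\theta ab\ge c^2.\qquad∎$$

**Lemma 3.** *Suppose that $M$ has a chain of length $n\ge2$ and overlap $\omega$. Then $M\to N$ for some $N$ that has either*

*(a) a chain of length $n-1$, or*

*(b) a chain of length $n$ and overlap at least $\omega+\omega^2/2$.*

*Proof.* We cut each $R_i$ into a part $P_i$ to be coupled with its left neighbour and a part $Q_i$ to be coupled with its right neighbour. Put $\delta=\omega/4$ and
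$$Q_1=R_1,\qquad Q_i=\delta\,(R_i\wedge R_{i+1})\quad(1<i<n),\qquad Q_n=0,\qquad P_i=R_i-Q_i.$$
For $1\le i<n$ we have $P_{i+1}\ge(1-\delta)R_{i+1}\ge\delta R_{i+1}$. Hence
$$|Q_1\wedge P_2|\ge(1-\delta)\omega,\qquad Q_i\wedge P_{i+1}=Q_i\ne0\quad(1<i<n).\tag{1}$$
Write $q_i=|Q_i|$ and $p_i=|P_i|$. For $1\le i<n$, put
$$c_i=\min\left\{|Q_i\wedge P_{i+1}|,\ \frac{q_i\,p_{i+1}}{q_i+p_{i+1}}\right\},\tag{2}$$
so that $0<c_i<\min\{q_i,p_{i+1}\}$. Let $C_i$ be the scalar multiple of $Q_i\wedge P_{i+1}$ with $|C_i|=c_i$. Then $C_i\le Q_i$ and $C_i\le P_{i+1}$.

*The coupling.* For each $i<n$, place the four nonnegative matrices
$$\begin{pmatrix}Q_i-C_i&C_i\\C_i&P_{i+1}-C_i\end{pmatrix}$$
in rows and columns $i,i+1$ of an otherwise zero $n\times n$ array of matrices. Let $(W_{uv})$ be the sum of these $n-1$ arrays. Its $u$-th row and its $u$-th column each sum to $Q_u+P_u=R_u$. Define
$$\Pr(X=x,\,Y=y,\,U=u,\,V=v)=W_{uv}(x,y).$$
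Then $(X,Y)$ has matrix $M$. Given $U=u$, or given $V=u$, it has the rank-one matrix $R_u/|R_u|$. So $M\to N$, where $N$ is the matrix of $(U,V)$. Explicitly,
$$N=B_1+\dots+B_{n-1},\qquad B_i=\begin{pmatrix}q_i-c_i&c_i\\c_i&p_{i+1}-c_i\end{pmatrix},$$
with $B_i$ placed in rows and columns $i,i+1$.

*The new chain.* The four displayed entries of $B_i$ are positive, so $B_i$ and $B_{i+1}$ are both positive at $(i+1,i+1)$. By (2), the $2\times2$ determinant satisfies
$$\det B_i=q_i\,p_{i+1}-c_i(q_i+p_{i+1})\ge0,$$
with equality when the second term attains the minimum in (2). This is the case for every $i>1$, because the first term is then $q_i$ by (1). Thus $B_2,\dots,B_{n-1}$ have rank one.

If also $\det B_1=0$, then $B_1,\dots,B_{n-1}$ is a chain for $N$, and (a) holds.

Otherwise $c_1=|Q_1\wedge P_2|\ge\omega-\omega^2/4\ge\frac78\omega$. Split $B_1=S+T$ by Lemma 2. Then $S,T,B_2,\dots,B_{n-1}$ is a chain of length $n$ for $N$. Its overlap is at least
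$$c_1+c_1^2\ \ge\ \omega-\tfrac14\omega^2+\tfrac{49}{64}\omega^2\ \ge\ \omega+\tfrac12\omega^2,$$
so (b) holds. ∎

**End of the proof.** Start from the chain of Lemma 1 and apply Lemma 3 repeatedly. In a run of steps of type (b) that begins with overlap $\omega$, every step adds at least $\omega^2/2$ to the overlap. The overlap never exceeds $\frac12$, so the run ends, and a step of type (a) shortens the chain. After finitely many steps the chain has length one, and the matrix has rank one. This proves the theorem. ∎

To obtain the size bound stated in Section 1, let the walk in Lemma 1 go around a spanning tree, so that $n<2d$. The matrix $N$ in Lemma 3 is symmetric, tridiagonal and of size $n$, and $n$ never increases.

## 3. Complement: small steps are necessary

Lemma 3 guarantees a gain of only $\omega^2/2$ per step. We show that for binary symmetric pairs the resulting order is optimal up to a constant factor.

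The *maximal correlation* $\rho(X,Y)$ is the supremum of $\mathbb E[fg]$ over functions $f=f(X)$ and $g=g(Y)$ with mean zero and $L^2$ norm at most one. Its use in the study of common information goes back to Witsenhausen [5].

**Proposition.** *If $(X,Y)$ has a derivation of order $k$, then $\rho(X,Y)\le k/(k+2)$.*

*Proof.* The case $k=0$ is clear. Let $k\ge1$, identify $(X,Y)$ with the first pair of the derivation, and let $(U,V)$ be the next pair. By induction, $\rho':=\rho(U,V)\le(k-1)/(k+1)$.

Take $f,g$ as above with $t=\mathbb E[fg]>0$. Put
$$h=f+g,\qquad F=\mathbb E[h\mid U],\qquad G=\mathbb E[h\mid V],\qquad \sigma=\|F\|^2+\|G\|^2.$$
The inequality $(x+y)^2\ge4xy$ and independence given $U$ yield
$$\|F\|^2\ge4\,\mathbb E\bigl[\mathbb E[f\mid U]\,\mathbb E[g\mid U]\bigr]=4t.$$
The same holds for $G$, so $\sigma\ge8t$.

On the other hand, $\|F+G\|^2\le\sigma+2\rho'\|F\|\|G\|\le(1+\rho')\sigma$. By Cauchy–Schwarz,
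$$\sigma^2=\bigl(\mathbb E[h(F+G)]\bigr)^2\le(2+2t)(1+\rho')\,\sigma.$$
Hence $4t\le(1+t)(1+\rho')$, and therefore
$$t\le\frac{1+\rho'}{3-\rho'}\le\frac{k}{k+2}.\qquad∎$$

**Corollary.** *For $0<\varepsilon\le\frac14$, the least order $k$ of a derivation for*
$$D_\varepsilon=\begin{pmatrix}\frac12-\varepsilon&\varepsilon\\\varepsilon&\frac12-\varepsilon\end{pmatrix}$$
*satisfies $\dfrac1{2\varepsilon}-2\le k\le\dfrac5{2\varepsilon}$.*

*Proof.* Coding the two values as $\pm1$ shows that $\rho\ge1-4\varepsilon$, and the Proposition gives the lower bound.

For the upper bound, Lemma 2 gives a chain of length two with overlap at least $\varepsilon$. Each step of type (b) decreases the reciprocal of the overlap by at least
$$\frac1\omega-\frac1{\omega+\omega^2/2}=\frac1{2+\omega}\ge\frac25.$$
This reciprocal is always at least $2$. So there are at most $\frac52(\frac1\varepsilon-2)$ steps of type (b), followed by one step of type (a). ∎

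The rate $O(1/\varepsilon)$ is implicit in the recursion of [3, Lemma 2]. The lower bound in the note following that lemma is logarithmic in $1/\varepsilon$, so the Corollary closes an exponential gap. We do not claim that our construction has near-optimal order for general matrices.
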